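\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal C}

\title[Degenerate Monge--Amp\`ere equations without localization]{Boundary Schauder estimates for degenerate Monge--Amp\`ere equations without the localization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Le--Savin boundary $C^{2,\beta}$ estimates for $\det D^2u=g\operatorname{dist}^\alpha(\cdot,\p\Om)$, and of the global smoothness of Monge--Amp\`ere eigenfunctions. The boundary localization theorem behind the original proof is replaced by two maximum principle arguments for the partial Legendre transform. Only interior regularity theory is quoted.
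\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the boundary regularity of convex solutions to
\begin{equation}\label{MA}
\det D^2u=g\,d^\alpha\quad\text{in }\Om\subset\R^n,\qquad d=\operatorname{dist}(\cdot,\p\Om),\quad\alpha>0,\quad n\ge2.
\end{equation}
For $\alpha=0$ the theory goes back to Ivochkina, Krylov and Caffarelli--Nirenberg--Spruck \cite{CNS}, and the sharp Schauder estimates are due to Trudinger--Wang \cite{TW} and Savin \cite{S1}. For $\alpha>0$, Savin \cite{S2} proved a localization theorem for boundary sections and derived a pointwise $C^2$ estimate from it. Starting from that estimate, Le and Savin \cite{LS} obtained the four theorems below. We prove them without using any result of \cite{S1,S2,LS}.

Let $\Om\subset\{x_n>0\}$ be a bounded convex domain with an interior tangent ball at $0\in\p\Om$. Let $u\in C(\ov\Om)$ be a convex Aleksandrov solution of \eqref{MA} near $0$, with $g(0)>0$. A \emph{sliding} is a map $Ax=(x'+\tau x_n,x_n)$ with $\tau\in\R^{n-1}$. If $u(0)=0$, we understand $\nabla u(0)=0$ in the weak sense $\inf_\Om u/x_n=0$. We fix
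$$\kappa=\frac{2+\alpha}{2},\qquad 0<\beta<\frac1\kappa,\qquad\gamma=\kappa\beta .$$

The first theorem is the pointwise estimate.

\begin{theorem}\label{T1}
Assume that $u(0)=0$, $\nabla u(0)=0$, $g=g(0)+O(|x|^\gamma)$, and $u=Q_0(x')+O(|x'|^{2+\beta})$ on $\p\Om$ near $0$, where $Q_0$ is a positive definite quadratic form. Then, for some sliding $A$ and some $a>0$,
$$u(Ax)=Q_0(x')+a\,x_n^{2+\alpha}+O\big((|x'|^2+x_n^{2+\alpha})^{1+\beta/2}\big).$$
\end{theorem}

The second gives regularity in a neighborhood.

\begin{theorem}\label{T2}
Assume that $\beta\le\alpha$, and that $\p\Om\in C^{2,\beta}$, $u|_{\p\Om}\in C^{2,\beta}$, $g\in C^\gamma$ near $0$. If $u$ separates quadratically on $\p\Om$ from its tangent plane at $0$, then $u\in C^{2,\beta}(\ov\Om\cap B_\delta)$ for some $\delta>0$.
\end{theorem}

The main application is to the eigenvalue problem of Lions \cite{L},
\begin{equation}\label{EP}
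(\det D^2u)^{1/n}=\lambda|u|\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om .
\end{equation}

\begin{theorem}\label{T3}
Let $\Om$ be bounded and uniformly convex, with $\p\Om\in C^{2,\beta}$ and $0<\beta<\frac2{2+n}$. Then every convex solution $u\in C(\ov\Om)$ of \eqref{EP} belongs to $C^{2,\beta}(\ov\Om)$.
\end{theorem}

\begin{theorem}\label{T4}
If in addition $\p\Om\in C^\infty$, then $u\in C^\infty(\ov\Om)$.
\end{theorem}

The planar case of Theorem \ref{T4} is due to Hong--Huang--Wang \cite{HHW}. Its analogue for $k$-Hessian operators, $k<n$, was recently proved by Qiu--Yan \cite{QY}.

The main difficulty is to show that $u$ is close to the model solution at small scales. In \cite{LS} this is imported from \cite{S2}, where it requires the normalization of sections, a study of limits with discontinuous boundary values, two Pogorelov estimates and a Liouville theorem. We replace all of this by two lemmas about the Legendre transform $w$ of $u$ in the $x'$ variables, in a thin strip along the boundary. Lemma \ref{LA} says that $w$ is almost as convex as its boundary data. Lemma \ref{LB} compares two slices of $w$ and deduces a sharp upper bound for $u$. The lower bound then follows from Hopf's lemma.

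The later steps are also shorter. The iteration needs no barriers for the normal derivative, Theorem \ref{T2} follows from one estimate on Taylor polynomials, and Theorem \ref{T4} uses only tangential H\"older norms.

Several ingredients are borrowed. Averaging a subsolution over symmetries of the equation goes back to Bedford--Taylor \cite{BT}, and proving convexity by comparison with an envelope to Alvarez--Lasry--Lions \cite{ALL}. Doubling variables is standard for viscosity solutions. For the partial Legendre transform see \cite{GP}. The closest relatives of our two lemmas are the tangential second derivative bound and the maximum principle for $u_n/x_n^{1+\alpha}$ in \cite{S2}. Section \ref{s4} is Caffarelli's perturbation method, with the barriers and the interior approximation of \cite{LS}. The choice of boundary point in Section \ref{s5}, the change of variables in Section \ref{s6} and the statement of Lemma \ref{lin} also come from \cite{LS}. Lemma \ref{sch} is a partial Schauder estimate in the spirit of Dong--Kim \cite{DK}, proved by Brandt's reflection \cite{B} and Trudinger's mollification \cite{T}.

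Section \ref{s2} states two uniform pointwise estimates and deduces Theorem \ref{T1}. These estimates are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} contains the proof of Theorem \ref{T2}, and Section \ref{s6} those of Theorems \ref{T3} and \ref{T4}. Two linear estimates are left to Section \ref{s7}.

\section{Uniform versions of the pointwise estimates}\label{s2}

From now on we write $x=(x',t)$, and
$$P(t)=\frac{t^{2+\alpha}}{(1+\alpha)(2+\alpha)},\qquad U_0=\frac12|x'|^2+P(t),\qquad L=\Delta_{x'}+t^{-\alpha}\p_{tt}.$$
Thus $\det D^2U_0=t^\alpha$ and $LU_0=n$. We set $\cC_r=\{|x'|<r^\kappa,\ 0<t<r\}$.

We use the following classical facts about convex functions; see \cite{F}. Here $f\ge0$ is continuous.

\smallskip
(M1) The comparison principle, Aleksandrov's maximum principle, solvability of the Dirichlet problem in a ball, and stability under locally uniform limits. Also, if $\det D^2v\le f$ and a smooth $\phi$ with $D^2\phi>0$ touches $v$ from below, then $\det D^2\phi\le f$ at the contact point.

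(M2) We have $\det D^2v\ge f$ if and only if $\operatorname{tr}(BD^2v)\ge nf^{1/n}$ as measures for all matrices $B>0$ with $\det B=1$. So this inequality is preserved by convex combinations and by locally bounded suprema. It is preserved by mollification if $f^{1/n}$ is mollified too.

(M3) Let $B\Subset\{t>0\}$ be a ball. If $\|v-U_0\|_{L^\infty(B)}+\|\det D^2v-t^\alpha\|_{C^\beta(B)}\le\eps\le\eps_0$, then $\|v-U_0\|_{C^{2,\beta}(B/2)}\le C\eps$. Here $\eps_0$ and $C$ depend on $n,\alpha,\beta$ and on the radius and height of $B$. This is Caffarelli's interior estimate \cite{C2} for $v$, followed by the linear Schauder estimate for $v-U_0$.

\smallskip
If $D_y^2\phi(y,t)>0$, the partial Legendre transform of $\phi$ is defined locally by $\phi^*(x',t)=x'\cdot y-\phi(y,t)$, where $x'=D_y\phi$. It is an involution, and the chain rule gives
\begin{equation}\label{PL}
\phi^*_t=-\phi_t,\qquad D^2_{x'}\phi^*=(D_y^2\phi)^{-1},\qquad\det D^2\phi^*=-\phi_{tt}/\det D_y^2\phi .
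\end{equation}

Let $K\ge1$ and let $\omega$ be a modulus of continuity. We consider convex domains $\Om$ and convex functions $u\in C(\ov\Om)$ that satisfy, within $B_{1/K}$,
\begin{itemize}
\item[(H1)] $\{t>K|x'|^2\}\subset\Om\subset\{t>0\}$;
\item[(H2)] $|u-\frac12|x'|^2|\le\omega(|x|)\,|x'|^2$ on $\p\Om$;
\item[(H3)] $(1-\omega(|x|))(t-K|x'|^2)_+^\alpha\le\det D^2u\le(1+\omega(|x|))\,t^\alpha$;
\item[(H4)] $\inf u/t=0$ and $u\ge K^{-1}|x'|^2-Kt$.
\end{itemize}
Constants and rates $o(\cdot)$ in the next two propositions depend only on $n,\alpha,\beta,K,\omega$. The first is the pointwise $C^2$ estimate of \cite{S2}, which we prove in a new way.

\begin{proposition}[Pointwise $C^2$ estimate]\label{P1}
Under {\rm(H1)--(H4)} there is a sliding $A$ with $|A|\le C$ such that $u(Ax)=U_0(x)+o(U_0(x))$ as $x\to0$.
\end{proposition}

\begin{proposition}[Pointwise $C^{2,\beta}$ estimate]\label{P2}
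If moreover {\rm(H2)} holds with $\omega(r)=Kr^\beta$ and {\rm(H3)} with $\omega(r)=Kr^\gamma$, then $|u(Ax)-U_0(x)|\le CU_0(x)^{1+\beta/2}$ for $|x|\le c$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
The interior ball gives $t-C|x'|^2\le d\le t$ near $0$. After a linear change of $x'$ and a dilation of $t$, we obtain (H1)--(H3) with the moduli of Proposition \ref{P2}. It remains to check the inequality in (H4). For small $\rho$ we have $u>\frac14|x'|^2$ on $\p\Om\cap\ov B_\rho\setminus\{0\}$. By continuity, $u\ge\frac14|x'|^2-Ct$ on $\p(\Om\cap B_\rho)$ for some $C$. Comparison gives $u\ge\frac14|x'|^2+C_1t^2-C_2t$ in $\Om\cap B_\rho$ if $1\ll C_1\ll C_2$.
\end{proof}

We begin with a rough estimate at the parabolic scale, where the right-hand side is negligible. Combining the inequality in (H4) with $u\ge0$, we have for each $\eps>0$
\begin{equation}\label{coer}
u\ge c(\eps)|x'|^2-\eps t/2,\qquad c(\eps)>0 .
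\end{equation}

\begin{lemma}\label{par}
Assume {\rm(H1), (H2), (H4)} and $\det D^2u\le K$. Then
$$u=\tfrac12|x'|^2+o(t)\quad\text{in }\ov\Om\cap\{|x'|^2\le t\},$$
at a rate depending only on $n,K,\omega$.
\end{lemma}

\begin{proof}
Let $u^T(x)=u(\sqrt T x',Tt)/T$ and let $T\to0$. This scaling preserves (H1), (H4) and \eqref{coer}, and $\det D^2u^T\le KT$. On bounded sets the boundary values are $(\frac12+o(1))|x'|^2$.

For $|y|\le2K$ put $\ell=y\cdot x'-\frac12|y|^2-\eps-\eps t$. By \eqref{coer} the set $\{u^T<\ell\}$ is bounded independently of $T$, and for small $T$ it stays away from the boundary. Aleksandrov's maximum principle gives $u^T\ge\ell-o(1)$. Hence
\begin{equation}\label{low}
u^T(x',1)\ge\tfrac12|x'|^2-o(1)\qquad\text{for }|x'|\le2K .
\end{equation}

Suppose that $u^T\ge\eps$ on the top of the cylinder $\{|x'|\le2K,\ t\le1\}$. By (H4), $u^T\ge1$ on its side. For small $T$, comparison gives $u^T\ge c'(\eps)(|x|^2+t)$ in the cylinder. Since $u^T(0)=0$, convexity extends the bound $u^T\ge c'(\eps)t$ to the whole domain, contradicting (H4). So the minimum on the top is $o(1)$, and by \eqref{low} it is attained at a point $(o(1),1)$.

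Fix a large $N$. Applying this with $NT$ in place of $T$, we find a point $(o(1),N)$ at which $u^T=o(1)$. The ray from this point through $(x',1)$, $|x'|\le1$, leaves the domain at a point $z$ with $|z'-x'|\le C/N$. By convexity, $u^T(x',1)\le\frac12|x'|^2+C/N+o(1)$. Finally let $N\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{P1}}\label{s3}

Fix parameters $0<\sigma\ll\eps\ll\theta\ll\eta\ll1$, each small in terms of $n,\alpha,K$ and those to its right. Constants $C$ do not depend on these parameters.

\subsection{The equation in a strip}
By Lemma \ref{par} and (H3), there is $T_0>0$ such that for $0<t\le T_0$ we have $P(t)\le\sigma^5t$ and
$$\big|u-\tfrac12|x'|^2\big|\le\sigma^5t\ \text{ in }\ov\Om\cap\{|x'|^2\le t\},\qquad|t^{-\alpha}\det D^2u-1|\le\sigma\ \text{ in }\{|x'|^2\le4\sigma^2t\}\subset\Om .$$
The function $V=\frac{|x'|^2}{2(1-\sigma)}-\sigma^3t+P(t)$ lies below $u$ where $|x'|^2\le\sigma^2t$, and above $u$ where $3\sigma^2t\le|x'|^2\le t$. Define $v=\max\{u,V\}$ where $|x'|^2\le4\sigma^2t$, and $v=V$ elsewhere. Then $v$ is convex in the whole strip $\R^{n-1}\times[0,T_0]$, and
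\begin{equation}\label{v}
\det D^2v\ge(1-\sigma)t^\alpha,\qquad\frac{|x'|^2}2-\sigma^5t\le v\le\frac{|x'|^2}{2(1-\sigma)}+\sigma^5t .
\end{equation}
Set
$$w(y,t)=\sup_{x'}\big(x'\cdot y-v(x',t)\big),\qquad Q=\tfrac12|y|^2 .$$
The function $w$ is continuous, convex in $y$ and concave in $t$. It satisfies $w(y,0)=(1-\sigma)Q$ and
\begin{equation}\label{w}
(1-\sigma)Q-\sigma^5t\le w\le Q+\sigma^5t .
\end{equation}

Suppose that a smooth $\phi$ with $D_y^2\phi>0$ touches $w$ locally from above at an interior point where $Q\le\sigma^3t$. Then, at that point,
\begin{equation}\label{sub}
-\phi_{tt}\le(1+\sigma)\,t^\alpha\det D_y^2\phi .
\end{equation}
Indeed, the supremum defining $w$ is attained at $x'=D_y\phi$, and $\phi^*$ touches $v$ from below at $(x',t)$. From \eqref{v} and \eqref{w} we get $\frac12|x'-y|^2\le\sigma Q+2\sigma^5t$. Thus $|x'|^2<\sigma^2t$, and $v=u$ nearby. If $\phi_{tt}\ge0$ there is nothing to prove. Otherwise $D^2\phi^*>0$ by \eqref{PL}, and (M1) gives \eqref{sub}.

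The quantity we estimate is
$$Z=w-tw_t,$$
where $w_t$ is the left derivative. It is unchanged by slidings, which add $t$ times a linear function to $w$. For the model $U_0$ it equals $Q+t^{2+\alpha}/(2+\alpha)$. By concavity, $Z$ is nondecreasing in $t$ and $Z\ge(1-\sigma)Q$. Since $(w/t)_t=-Z/t^2$, we have, omitting the variable $y$,
\begin{equation}\label{Z}
\Big(1-\frac st\Big)Z(s)\le w(s)-\frac st\,w(t)\le\Big(1-\frac st\Big)Z(t)\qquad\text{for }0<s<t .
\end{equation}

In the next two lemmas we fix $T\le T_0/2$ and $H>0$, and assume
\begin{equation}\label{IH}
Z(y,T)\le Q+M\quad\text{for all }y,\qquad\text{where }M=M(y):=H+\eta Q .
\end{equation}

\subsection{Almost convexity}
For $0\le t\le\eta T$ put $b(t)=(1-\sigma)(1-\frac t{\eta T})$ and
$$\tilde v(x',t)=\sup\sum_im_i\Big[v\big(x'+b(t)h_i,t\big)-\tfrac12b(t)|h_i|^2\Big].$$
The supremum is over finite families $m_i\ge0$, $h_i\in\R^{n-1}$ with $\sum m_i=1$ and $\sum m_ih_i=0$. Clearly $\tilde v\ge v$, with equality at $t=\eta T$.

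Up to an affine function, each bracket is $v$ composed with a sliding and a tangential translation. So $\tilde v$ is convex and satisfies \eqref{v}: the determinant bound follows from (M2), and the upper bound from $b\le1-\sigma$. Moreover, on each slice $\tilde v-|x'|^2/(2b)$ is the concave envelope of $v-|x'|^2/(2b)$. Hence
\begin{equation}\label{semi}
D_{x'}^2\tilde v\le b(t)^{-1}I .
\end{equation}

Let $\tilde w$ be the transform of $\tilde v$, defined in the same way as $w$. It is concave in $t$ and satisfies \eqref{w}. Also $\tilde w\le w$, with equality at $t=0$ and $t=\eta T$, so $\tilde w$ is continuous in the closed strip. Mollifying $\tilde v$ and using \eqref{PL}, we see that on compact subsets of the open strip $\tilde w$ is a uniform limit of smooth functions $W$ with
\begin{equation}\label{sup}
-W_{tt}\ge(1-2\sigma)\,t^\alpha\det D_y^2W,\qquad D_y^2W\ge(1-2\sigma)\Big(1-\frac t{\eta T}\Big)I .
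\end{equation}
We use this through a standard observation. If the maximum points of a continuous function form a nonempty compact subset of an open set, then any function that is uniformly close to it near that subset has a local maximum in the open set.

\begin{lemma}\label{LA}
Under \eqref{IH}, we have $w-\tilde w\le\eps M$ for $t\le\eta T$.
\end{lemma}

\begin{proof}
Let $\nu=1-4\sigma$ and $\lambda=1-4n\sigma$. For $0<t\le\eta T$ consider
\begin{align*}
\Psi(y,t)&=\nu w(\lambda t)+(1-\nu\lambda)\frac tT\,w(T)-\tilde w(t)\\
&=(w-\tilde w)(t)+\nu\big[w(\lambda t)-\lambda w(t)\big]-(1-\nu\lambda)\Big[w(t)-\frac tT\,w(T)\Big].
\end{align*}
By \eqref{Z} and \eqref{IH}, the first bracket lies between $0$ and $(1-\lambda)(Q+M)$. The second lies between $(1-2\eta)Q$ and $Q+M$. It suffices to prove $\Psi\le4n\sigma H$, since then $w-\tilde w\le C\sigma(Q+M)\le\eps M$.

At $t=\eta T$ these bounds give
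$$\Psi\le\nu(1-\lambda)(Q+M)-(1-\nu\lambda)(1-2\eta)Q\le4n\sigma H-(4-C\eta)\sigma Q\le4n\sigma H .$$
In the whole strip, \eqref{w} gives $\Psi\le2\sigma^5t-2\sigma Q$. So if $\sup\Psi>4n\sigma H$, the maximum points form a nonempty compact subset of $\{0<t<\eta T,\ Q<\sigma^4t\}$.

Replace $\tilde w$ by a close approximation $W$, and take a local maximum $(y,t)$ in this open set. It remains a local maximum when the convex function $w(\cdot,T)$ is replaced by a supporting affine function at $y$. We obtain a function $\phi$ touching $w$ from above at $(y,\lambda t)$, with $D_y^2\phi=D^2_yW/\nu$ and $\phi_{tt}=W_{tt}/(\nu\lambda^2)$. Now \eqref{sub} and \eqref{sup} give
$$(1-2\sigma)\,\nu^{n-2}\le(1+\sigma)\,\lambda^{2+\alpha}.$$
The left side is at least $1-(4n-6)\sigma$ and the right side is at most $1-(4n-1)\sigma$, a contradiction.
\end{proof}

\subsection{Comparison of two slices}
The next lemma rests on an elementary inequality. If $G\ge aI\ge0$ and $0\le\mu\le1$, then
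\begin{equation}\label{det}
\det\big(\mu G+(1-\mu)aI\big)\le\mu\det G+(1-\mu)\det(aI).
\end{equation}
Indeed, the left side is a polynomial in $\mu$ with nonnegative coefficients, hence convex. Lemma \ref{LA} allows us to work with $\tilde w$, whose Hessian has the required lower bound.

\begin{lemma}\label{LB}
Under \eqref{IH},
$$Z(y,\theta T)\le Q+(1+2\sqrt\eta)\frac{(\theta T)^{2+\alpha}}{2+\alpha}+\eta\,\theta^{2+\alpha}M\qquad\text{for all }y .$$
\end{lemma}

\begin{proof}
Put $T_1=\eta^2T$ and $p=\alpha+\frac52$, and define
$$\bar Z(y,t)=Q+(1+\sqrt\eta)\frac{t^{2+\alpha}}{2+\alpha}+2M\Big(\frac t{T_1}\Big)^p .$$
Let $\tilde Z=\tilde w-t\tilde w_t$. By \eqref{Z} for $\tilde w$ and $w$, and by Lemma \ref{LA},
\begin{equation}\label{tZ}
\tilde Z(t)\le2\tilde w(t)-\tilde w(2t)\le Z(2t)+\eps M\le Q+2M\qquad\text{for }t\le2T_1 .
\end{equation}
We claim that, for $0<s\le t\le2T_1$,
\begin{equation}\label{claim}
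\Psi(y,s,t):=\frac{w(y,s)-2\eps M}s-\frac{\tilde w(y,t)}t-\int_s^t\frac{\bar Z(y,r)}{r^2}\,dr\le0 .
\end{equation}

\emph{Step 1: Location of a positive maximum.} Write $\mu=s/t$. By \eqref{w} and $\sigma Q\le\eps M$, we have $\Psi\le2\sigma^5-\eps M/s$. By Lemma \ref{LA} and \eqref{tZ},
$$\Psi=\frac{(w-\tilde w)(s)-2\eps M}s+\int_s^t\frac{\tilde Z-\bar Z}{r^2}\,dr\le\big(2(1-\mu)-\eps\big)\frac Ms .$$
So wherever $\Psi>0$,
\begin{equation}\label{loc}
\eps H<2\sigma^5s,\qquad Q<2\sigma^4s,\qquad1-\mu>\eps/2 .
\end{equation}
Also $\Psi$ is strictly decreasing in $t$ for $t\ge T_1$, where $\tilde Z<\bar Z$. If \eqref{claim} fails, the maximum points therefore form a nonempty compact subset of the open set given by \eqref{loc} and $t<2T_1$. Replace $\tilde w$ by a close approximation $W$, and take a local maximum $(y,s,t)$ in this set.

\emph{Step 2: The contradiction.} Let $G=D_y^2W(y,t)$, so that $G\ge(1-4\eta)I$ by \eqref{sup}. Put
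$$J(r)=r^{-1-\alpha}\,\p_r\bar Z(y,r)=1+\sqrt\eta+N\sqrt r,\qquad N=2pMT_1^{-p}.$$
In the variable $t$, the conditions $\Psi_t=0$ and $\Psi_{tt}\le0$ give $-W_{tt}\le t^\alpha J(t)$. Hence, by \eqref{sup},
$$(1-2\sigma)\det G\le J(t).$$
In the variables $(y,s)$, the function $w$ is touched from above by
$$\phi(y,s)=2\eps M+\frac st\,W(y,t)+s\int_s^t\frac{\bar Z}{r^2}\,dr+\text{const}\cdot s .$$
We compute $-\phi_{ss}=s^\alpha J(s)$. Since $D^2_yM=\eta I$ and $\eps<2(1-\mu)$,
$$0<D_y^2\phi\le\mu G+(1-\mu)(1+C\eta)I\le\big(1+C\eta(1-\mu)\big)\big[\mu G+(1-\mu)(1-4\eta)I\big].$$
We now apply \eqref{sub} and \eqref{det}. As $\sigma\le\eta(1-\mu)$, we obtain
\begin{equation}\label{J}
J(s)\le(1+\sigma)\det D_y^2\phi\le\big(1+C\eta(1-\mu)\big)\big[\mu J(t)+1-\mu\big].
\end{equation}
On the other hand, $\sqrt\mu\le1-\frac12(1-\mu)$ gives
$$\mu J(t)+1-\mu=1+\mu\sqrt\eta+\sqrt\mu\,N\sqrt s\le\Big(1-\frac{\sqrt\eta}2(1-\mu)\Big)J(s).$$
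This contradicts \eqref{J} for small $\eta$, and \eqref{claim} follows.

\emph{Step 3.} Take $s=\theta T$ and $t=s/(1-\eta)$. From \eqref{claim}, \eqref{Z} and $\tilde w\le w$ we get
$$Z(s)\le\bar Z(t)+\frac{2\eps}\eta M\le Q+(1+2\sqrt\eta)\frac{s^{2+\alpha}}{2+\alpha}+\Big[2\Big(\frac{2\theta}{\eta^2}\Big)^p+\frac{2\eps}\eta\Big]M .$$
Since $p>2+\alpha$ and $\eps\ll\theta\ll\eta$, the last bracket is at most $\eta\,\theta^{2+\alpha}$.
\end{proof}

\subsection{End of the proof}
\emph{Step 1: An upper bound on each slice.} For $T\le T_0/2$ let
$$H(T)=\sup_y\big(Z(y,T)-(1+\eta)Q\big),\qquad h(T)=(2+\alpha)\,T^{-2-\alpha}H(T).$$
Since $Z(T)\le2w(T)-w(2T)$, \eqref{w} gives $0\le H(T)\le4\sigma^5T$. Lemma \ref{LB} applies with every $H>H(T)$, and yields
$$h(\theta T)\le1+2\sqrt\eta+\eta\,h(T).$$
By iteration, $h(T)\le1+3\sqrt\eta$ for all $T\le c(\eta)$. Also $w(0,s)\ge-u(0,s)=o(s)$ by Lemma \ref{par}. Therefore, for $r\le c(\eta)$,
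$$-w(0,r)\le r\int_0^r\frac{Z(0,s)}{s^2}\,ds\le(1+3\sqrt\eta)P(r).$$
For $r\le\theta c(\eta)$ apply Lemma \ref{LA} with $T=r/\theta$ and $H=T^{2+\alpha}$. It gives
$$\min\tilde v(\cdot,r)=-\tilde w(0,r)\le(1+4\sqrt\eta)P(r).$$
Let $\xi_r$ be a minimum point. By \eqref{v} for $\tilde v$ we have $|\xi_r|^2\le6\sigma^5r$. By \eqref{semi} we have $\tilde v(x',r)\le(1+4\sqrt\eta)U_0(x'-\xi_r,r)$. Recall that $u\le v\le\tilde v$ in $\ov\Om\cap\{|x'|^2\le t\}$. Since $\eta$ is arbitrary, we can choose $\xi_r$ so that
\begin{equation}\label{top}
|\xi_r|^2=o(r),\qquad u(x',r)\le(1+o(1))\,U_0(x'-\xi_r,r)\quad\text{if }(x',r)\in\ov\Om,\ |x'|^2\le r .
\end{equation}

\emph{Step 2: Blow-up.} Let $\hat u_r(x)=r^{-2\kappa}u(X)$, where $X=(r^\kappa x'+t\xi_r,\,rt)$. We claim that $\hat u_r-U_0\to0$ uniformly on bounded subsets of $\{t\le\frac12\}$. To get a uniform rate, we argue along an arbitrary sequence of radii $r\to0$ and of solutions with the same $K,\omega$.

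For bounded $x'$ and $t\le1$ we have $|X'|^2=o(r)$. So the rescaled boundary tends to $\{t=0\}$, and $\det D^2\hat u_r\to t^\alpha$. On that boundary $rt\le K|X'|^2$. Hence $|t\xi_r|=o(|X'|)$ and $\hat u_r=\frac12|x'|^2+o(1)$ there. By \eqref{top} and convexity in $t$,
\begin{equation}\label{up}
0\le\hat u_r\le\tfrac12|x'|^2+tP(1)+o(1).
\end{equation}
A subsequence converges locally uniformly in $\{0<t<1\}$ to a convex $\hat u$ with $\det D^2\hat u=t^\alpha$. By (M2), $L\hat u\ge n$. Thus $\phi=U_0-\hat u$ satisfies
$$L\phi\le0,\qquad P(t)-tP(1)\le\phi\le U_0 .$$
The lower bound vanishes at $t=0$ and $t=1$. Applying the maximum principle to $\phi+\delta(|x'|^2+2n-2nP)$ and letting $\delta\to0$, we get $\phi\ge0$.

If $\phi\not\equiv0$, then $\phi>0$ by the strong maximum principle. The function $\psi=t(1-|x'|^2)+nt^{3+\alpha}$ satisfies $L\psi\ge0$. For small $t_0$ it is nonpositive on the bottom and side of $\{|x'|<2,\ 0<t<t_0\}$. So $\phi\ge c\psi$ in this cylinder for some $c>0$, which contradicts $\phi(0,t)\le P(t)$. Hence $\hat u=U_0$.

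The convergence is uniform up to the boundary, by \eqref{up} and the convexity inequality $\hat u_r(x',t)\ge2\hat u_r(x',t+\delta)-\hat u_r(x',t+2\delta)$. This proves the claim.

\emph{Step 3: The sliding.} Let $\tau_r=\xi_r/r$. By Step 2 and convexity, for $t\in[r/4,r/2]$ the minimum points of $u(\cdot,t)$ lie within $o(r^\kappa)$ of $t\tau_r$. Taking $t=r/4$, we find $|\tau_r-\tau_{r'}|=o(r^{\kappa-1})$ for $r'\in[r/2,r]$. Since $\kappa>1$, $\tau_r$ converges to some $\tau$, with $|\tau|\le C$ and $|\tau_r-\tau|=o(r^{\kappa-1})$. So Step 2 remains true with $r\tau$ in place of $\xi_r$. This is the assertion of the proposition. \qed

\section{Proof of Proposition \ref{P2}}\label{s4}

We need the following estimate, which is proved in Section \ref{s7}.

\begin{lemma}\label{lin}
Let $\phi\in C(\ov{\cC}_{1/2})$ satisfy $L\phi=0$ and $|\phi|\le1$, with $\phi=0$ on $\{t=0\}$. Then, for some $a_1\in\R$ and $\tau_1\in\R^{n-1}$,
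$$|\phi-t(a_1+\tau_1\cdot x')|\le C_0(n,\alpha)\,r^{2\kappa+1}\quad\text{in }\cC_r,\quad r\le1/4 .$$
\end{lemma}

Let $A$ be the sliding of Proposition \ref{P1}. Set
$$u_r(x)=r^{-2\kappa}u\big(A(r^\kappa x',rt)\big),\qquad U_{a,\tau}(x)=U_0(x'+t\tau,t)+at,\qquad E(r)=\min_{a,\tau}\sup_{\cC_1}|u_r-U_{a,\tau}| .$$
All suprema are restricted to the domain of the function. By Proposition \ref{P1}, $E(r)$ and the minimizing parameters $(a_r,\tau_r)$ tend to $0$ with $r$. The family $U_{a,\tau}$ is invariant under the scaling, so for $\theta<1$
\begin{equation}\label{E}
\theta^{2\kappa}E(\theta r)=\min_{a,\tau}\sup_{\cC_\theta}|u_r-U_{a,\tau}|\le E(r).
\end{equation}
Since $\gamma<1$, we can fix $\theta\le\frac14$ with $C_0\theta<\frac12\theta^\gamma$. We claim that
\begin{equation}\label{dec}
E(\theta r)\le\tfrac12\theta^\gamma E(r)+Cr^\gamma\qquad\text{for }r\le c .
\end{equation}

Suppose not. Then there is a sequence of solutions and radii $r\to0$ along which $\eps:=E(r)$ satisfies $E(\theta r)>\frac12\theta^\gamma\eps$ and, by \eqref{E}, $r^\gamma=o(\eps)$. Let $v(x)=u_r(x'-t\tau_r,t)-a_rt$, so that $|v-U_0|\le\eps$ in $\cC_{3/4}$. Points of $\cC_{3/4}$ correspond to original points $X$ with $|X|\le Cr$, and those on $\p\Om$ have $|X|\le Cr^\kappa$. So, with $\delta=Cr^\gamma=o(\eps)$, the hypotheses give
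$$(1-\delta)(t-\delta)_+^\alpha\le\det D^2v\le(1+\delta)t^\alpha,$$
while $t\le\delta$ and $|v-\frac12|x'|^2|\le\delta$ on the rescaled boundary.

For $|x_0'|\le2^{-\kappa}$ consider the barriers
$$V_\pm=\tfrac12|x'|^2+(1\mp C_2\eps)P_\pm(t)\pm\big(C_1\eps|x'-x_0'|^2+C_3\eps t+2\delta\big),$$
where $P_-=P$ and $P_+(t)=P((t-\delta)_+)$. If $1\ll C_1\ll C_2\ll C_3$, then $\det D^2V_+\le\det D^2v\le\det D^2V_-$. Also $V_-\le v\le V_+$ on the rescaled boundary and on the side and top of $\cC_{3/4}$. Applying the comparison principle and evaluating at $x'=x'_0$, we get
\begin{equation}\label{bar}
|v-U_0|\le C\eps t+2\delta\quad\text{in }\cC_{1/2}.
\end{equation}

In a ball $B=B_R(x_1)\Subset\cC_{3/4}$, let $v_0$ solve $\det D^2v_0=t^\alpha$ with $v_0=v$ on $\p B$. Adding $C_B\delta(|x-x_1|^2-R^2)$ to either of $v,v_0$ gives a lower barrier for the other. Hence $v-v_0=o(\eps)$. By (M3), $(v_0-U_0)/\eps$ is bounded in $C^{2,\beta}(B/2)$, and its limits solve the linearized equation $L\phi=0$.

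Together with \eqref{bar}, this shows that along a subsequence $(v-U_0)/\eps$ converges uniformly in $\cC_{1/2}$ to a function $\phi$ as in Lemma \ref{lin}. Since $\tau_r\to0$, we have in $\cC_\theta$
$$u_r-U_{a_r+\eps a_1,\,\tau_r+\eps\tau_1}=\eps\big(\phi-t(a_1+\tau_1\cdot x')\big)+o(\eps).$$
By \eqref{E}, $E(\theta r)\le(C_0\theta+o(1))\eps$. This contradiction proves \eqref{dec}.

Iterating \eqref{dec} gives $E(r)\le Cr^\gamma$. Comparing the approximations at the scales $r$ and $\theta r$ on $\cC_\theta$, we find
$$|a_r-\theta^{2\kappa-1}a_{\theta r}|+|\tau_r-\theta^{\kappa-1}\tau_{\theta r}|\le Cr^\gamma .$$
Since $(a_r,\tau_r)\to0$, summing over the scales $\theta^jr$ gives $|a_r|+|\tau_r|\le Cr^\gamma$. Therefore $|u_r-U_0|\le Cr^\gamma$ in $\cC_1$. As $2\kappa+\gamma=2\kappa(1+\beta/2)$, the proposition follows. \qed

\section{Proof of Theorem \ref{T2}}\label{s5}

Subtract the tangent plane at $0$, so that the hypotheses of Theorem \ref{T1} hold. Near $0$ write $\p\Om=\{t=q(x')\}$ and $u=\varphi(x')$ on $\p\Om$. Then $D^2\varphi(0)>0$.

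\emph{Step 1: Nearby boundary points.} For $z\in\p\Om$ near $0$, let $\ell_z(x')$ be the tangent plane of $\varphi$ at $z'$, and put
$$t_z(x)=t-q(z')-Dq(z')\cdot(x'-z'),\qquad a_z=\inf_\Om\,(u-\ell_z)/t_z .$$
Given $\eps>0$, by \eqref{coer} there is a small $c>0$ such that $u\ge2c|x'|^2-\eps t/2$ and $D^2\varphi\ge2cI$ near $0$. Let
$$V_z=\ell_z+c|x'-z'|^2+Ct_z^2-\eps t_z,$$
with $C$ so large that $\det D^2V_z\ge\det D^2u$ near $0$. Take a small $\rho\le\eps/(4C)$. Then $V_z\le u$ on $\p\Om\cap B_\rho$. On $\ov\Om\cap\p B_\rho$ we have $V_0<u$, hence $V_z<u$ for $z$ close to $0$. For such $z$, comparison gives $u\ge V_z$ in $\Om\cap B_\rho$, and so $a_z\ge-\eps$ by convexity. On the other hand, $u(0,t)=o(t)$ gives $\limsup_{z\to0}a_z\le0$. Thus $a_z\to0$.

Let $l_z=\ell_z+a_zt_z$. The boundary values of $u-l_z$ are bounded in $C^{2,\beta}$, and their Hessian at $z'$ is close to $D^2\varphi(0)$. The inequality $u\ge V_z$ with $\eps=1$ gives (H4) in the coordinates $(x'-z',t_z)$. So, after a bounded linear normalization, Proposition \ref{P2} applies at $z$ with constants independent of $z$. We obtain linear maps $A_z$, bounded together with their inverses and sending $\{t=0\}$ to the tangent space at $z$, such that
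\begin{equation}\label{uz}
u^z(x):=(u-l_z)(z+A_zx)\quad\text{satisfies}\quad|u^z-U_0|\le C(|x'|+t^\kappa)^{2+\beta}\quad\text{for }|x|\le c .
\end{equation}

\emph{Step 2: Choice of the boundary point.} Let $X\in\Om$ be close to $0$, and let $p$ be a subgradient of $u$ at $X$. By convexity and \eqref{uz} at the nearest boundary point, $p\to0$ as $X\to0$. Hence $\varphi(x')-p\cdot(x',q(x'))$ has a critical point $z'$ that tends to $0$ with $X$. At the corresponding $z\in\p\Om$, the vector $p-\nabla l_z$ is normal to $\p\Om$.

Write $X=z+A_zx_0$ with $x_0=(x_0',r)$, and put $\varrho=r^\kappa\le r$. Then $x'_0$ minimizes $u^z(\cdot,r)$. So $|x_0'|\le C\varrho$ by \eqref{uz}.

\emph{Step 3: The Taylor polynomial at $x_0$.} We have $\det D^2u^z=\tilde g\,\tilde d^\alpha$, where $\tilde g\in C^\gamma$, $\tilde g(0)=1$, $\tilde d\in C^{1,1}$, $\tilde d(0)=0$ and $\nabla\tilde d(0)=e_n$. By this and \eqref{uz}, the function $r^{-2\kappa}u^z(\varrho x',rt)$ satisfies the hypothesis of (M3) in $B_{1/2}((x_0'/\varrho,1))$, with $\eps=Cr^\gamma=C\varrho^\beta$. Scaling back, we find for $\phi=u^z-U_0$
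$$|D^j\phi|\le C\varrho^{2+\beta-j}\quad(j=0,1,2),\qquad[D^2\phi]_{C^\beta}\le C\qquad\text{in }B_{\varrho/4}(x_0).$$
Let $\Pi$ be the quadratic Taylor polynomial of $\phi$ at $x_0$. Then
$$|\phi(x)-\Pi(x)|\le C|x-x_0|^{2+\beta}\qquad\text{for }|x|\le c .$$
Inside $B_{\varrho/4}(x_0)$ this is Taylor's formula. Outside it we have $\varrho+|x'|+t^\kappa\le C|x-x_0|$, so $\phi$ and $\Pi$ satisfy the bound separately.

Finally, $U_0\in C^{2,\beta}$ because $\beta\le\alpha$. So at every $X\in\Om$ near $0$, the function $u$ differs from a quadratic polynomial by at most $C|x-X|^{2+\beta}$ in a fixed neighborhood of $0$ in $\ov\Om$. Compare the polynomials at $X$ and $Y$ on a nearby ball in $\Om$ of radius $c|X-Y|$. This gives $|D^2u(X)-D^2u(Y)|\le C|X-Y|^\beta$. \qed

\section{Global regularity of the eigenfunctions}\label{s6}

Let $u\not\equiv0$ solve \eqref{EP}. It is strictly convex and smooth in $\Om$ by the interior theory \cite{C1,C2}. Convexity, and comparison with quadratic functions vanishing on enclosing tangent spheres, give $c\,d\le|u|\le C\,d$. So $u$ solves \eqref{MA} with $\alpha=n$ and $g=(\lambda|u|/d)^n$.

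\subsection{Proof of Theorem \ref{T3}}
Take any boundary point as the origin, with inner normal $e_n$. Let $a=\sup_\Om|u|/t\in[c,C]$. By uniform convexity, $u+at$ satisfies (H1), (H2), (H4) after a linear change of $x'$, with constants independent of the point.

By Lemma \ref{par}, $|u(te_n)|/t\to a$ uniformly with respect to the boundary point. So $g$ extends to a continuous positive function on $\ov\Om$, and Proposition \ref{P1} applies uniformly. It gives $0\le u+at\le C|x|^2$. By convexity, $|\nabla u+ae_n|\le Ct$ at $x=te_n$. At this point
$$\nabla(u/d)=t^{-2}(t\nabla u-ue_n)=O(1).$$
Thus $g$ is Lipschitz near $\p\Om$, and Theorem \ref{T2} applies at every boundary point. \qed

\subsection{Proof of Theorem \ref{T4}}
Write $\|f\|_*=\sup_{t>0}\|f(\cdot,t)\|_{C^\beta}$. The next estimate is proved in Section \ref{s7}.

\begin{lemma}\label{sch}
Let $v$ be continuous in $\{t\ge0\}$ and smooth in $\{t>0\}$. Assume that $v$ vanishes on $\{t=0\}$ and outside $B_r$, $r\le1$, and that $\|D_{x'}^2v\|_*<\infty$. Then
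$$\|D_{x'}^2v\|_*+r^{-\beta}\sup|D^2_{x'}v|+r^{-1}\|v_t\|_*\le C(n,\beta)\,\|Lv\|_* .$$
\end{lemma}

Let $0\in\p\Om$ have inner normal $e_n$. Since $u\in C^{2,\beta}(\ov\Om)$ and $u_n(0)<0$, the relation $u(x',\psi(x',t))=-t$ defines a $C^{2,\beta}$ function $\psi$ near $0$ in $\{t\ge0\}$. Its trace $\psi(\cdot,0)$ describes $\p\Om$, so it is smooth and uniformly convex. The graphs of $u$ and $\psi$ are congruent, and equating their Gauss curvatures gives $\det D^2\psi=\lambda^nt^n\psi_t^{n+2}$.

By \eqref{PL}, $w=\psi^*$ is $C^{2,\beta}$ up to $t=0$ and solves
\begin{equation}\label{hod}
t^{-n}w_{tt}+F(w_t,D_y^2w)=0,\qquad F(p,G)=\lambda^n(-p)^{n+2}\det G .
\end{equation}
Moreover $w$ is smooth for $t>0$, its trace is smooth, $w_t<0$ and $D^2_yw>0$. After a linear change of $y$, we may assume $\p F/\p G_{ij}=\delta_{ij}$ at the origin.

We claim that for each $k$ the norms $\|D_y^{k+2}w\|_*$ and $\|D_y^kw_t\|_*$ are finite in some neighborhood of $0$. This is true for $k=0$. Assume it up to order $k$, and let $v$ be a difference quotient in $y$, with step $h$, of $D_y^k(w-w(\cdot,0))$. Differentiating \eqref{hod} gives
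$$t^{-n}v_{tt}+a^{ij}v_{ij}+a^0v_t=f .$$
Here $a^{ij},a^0$ are translates or averages of the first derivatives of $F$ along $w$. The function $f$ involves only the trace and derivatives or difference quotients in $y$ of $(w_t,D^2_yw)$ of total order at most $k$. So $a^{ij},a^0,f,v,D_yv$ are bounded in $\|\cdot\|_*$ near $0$, uniformly in $h$. Also $|a^{ij}-\delta_{ij}|\le Cr^\beta$ in $B_r$ if $|h|\le r$.

Let $\zeta$ be a cutoff supported in $B_r$, with $\zeta=1$ near $0$ and $\zeta_t=0$ near $\{t=0\}$. Then
$$L(\zeta v)=(\delta_{ij}-a^{ij})(\zeta v)_{ij}-a^0(\zeta v)_t+\tilde f,\qquad\|\tilde f\|_*\le C(r).$$
In bounding $\tilde f$ we used that $w$ is smooth on the support of $\zeta_t$. For fixed $h$ all norms are finite, and Lemma \ref{sch} gives $\|L(\zeta v)\|_*\le Cr^\beta\|L(\zeta v)\|_*+C(r)$. For small $r$ the first term is absorbed. So $\|D_y^2(\zeta v)\|_*+\|(\zeta v)_t\|_*$ is bounded independently of $h$, which proves the claim for $k+1$.

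Since $n$ is an integer, repeated differentiation of $w_{tt}=-t^nF(w_t,D_y^2w)$ now bounds every derivative of $w$ near $0$. So for each $k$ the functions $w$, $\psi$ and $u$ are $C^k$ up to the boundary near $0$. The boundary point was arbitrary. \qed

\section{Estimates for the linearized equation}\label{s7}

In this section $D$ denotes derivatives in $x'$ only. These derivatives, and mollification in $x'$, commute with $L$.

\begin{proof}[Proof of Lemma \ref{lin}]
We first bound all $D^k\phi$. The bounds will depend only on $\sup|\phi|$, so we may mollify in $x'$ and assume that each $D^k\phi$ is continuous up to $t=0$ and vanishes there. Let $\zeta$ be a cutoff vanishing near the top and side of the cylinder, with $\zeta_t=0$ near $\{t=0\}$. For $i<n$,
$$L(\zeta^2\phi_i^2)\ge-C\phi_i^2,\qquad L(\phi^2)\ge2\phi_i^2 .$$
The maximum principle for $\zeta^2\phi_i^2+C\phi^2$ bounds $\zeta\phi_i$; this is Bernstein's method. Repeating it gives $|D^k\phi|\le C_k$ in $\cC_{1/3}$.

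The barriers $C_k'(|x'-x_0'|^2+2nt-2nP(t))$ then give $|D^k\phi|\le C_k''t$ in $\cC_{1/4}$. By the equation, $|\phi_{tt}|+|D\phi_{tt}|\le Ct^{1+\alpha}$. Hence $\phi(0,t)=a_1t+O(t^{3+\alpha})$ and $D\phi(0,t)=\tau_1t+O(t^{3+\alpha})$. Taylor's formula in $x'$ gives
$$\phi=t(a_1+\tau_1\cdot x')+O(t|x'|^2+t^{3+\alpha}),$$
which is the assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sch}]
Suppose that $\phi$ is continuous with bounded support in $\{t\ge0\}$, smooth for $t>0$, and zero on $\{t=0\}$. Then for $i<n$ and $R>0$,
\begin{equation}\label{grad}
\sup|\phi_i|\le R^{-1}\sup|\phi|+R\sup|L\phi| .
\end{equation}
To see this on $\{x_i=0\}$, compare the part of $\phi$ that is odd in $x_i$ with
$$\pm\big(R^{-1}x_i\sup|\phi|+\tfrac12x_i(R-x_i)\sup|L\phi|\big)$$
in $\{0<x_i<R,\ t>0\}$. Translation gives the general case.

Write $[f]=\sup_t[f(\cdot,t)]_{C^\beta}$ and $G=D^2v$, and denote mollification in $x'$ at scale $\rho$ by a subscript. Applying \eqref{grad} to $\phi=D^3v_\rho$ with $R=N\rho$, we get
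$$\rho^{2-\beta}\sup|D^2G_\rho|\le C\big(N^{-1}[G]+N[Lv]\big).$$
Let $\Delta_hG=G(\cdot+h)-G$ for $h\in\R^{n-1}$. Then
$$2\Delta_hG=\Delta_{2h}G-\Delta_h^2G,\qquad|\Delta_h^2G|\le4\rho^\beta[G]+|h|^2\sup|D^2G_\rho| .$$
With $\rho=\mu|h|$ these inequalities give
$$(2-2^\beta)[G]\le4\mu^\beta[G]+C\mu^{\beta-2}\big(N^{-1}[G]+N[Lv]\big).$$
Choosing $\mu$ small and then $N$ large, we obtain $[G]\le C[Lv]$. Since $G$ is supported in $\ov B_r$, we also have $\sup|G|\le Cr^\beta[G]$. Finally, integrating $v_{tt}=t^\alpha(Lv-\Delta_{x'}v)$ from $t=r$ gives the bound on $v_t$.
\end{proof}

\end{document}
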